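\documentclass[11pt]{article}
\usepackage{amsmath,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newenvironment{Def}{\par\smallskip\noindent\textbf{Definition.}\ }{\par\smallskip}
\newenvironment{Rem}{\par\smallskip\noindent\textbf{Remark.}\ }{\par\smallskip}
\newenvironment{Notation}{\par\smallskip\noindent\textbf{Notation.}\ }{\par\smallskip}
\newenvironment{Proof}{\par\smallskip\noindent\textit{Proof:}\ }{\hfill$\Box$\par\smallskip}

\begin{document}

\title{Standard words for the Birman-Wenzl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Morton and Wassermann that the
{\em Birman-Wenzl algebra} $BW_n$ is isomorphic to the {\em Kauffman
tangle algebra} $MT_n$, and is free of rank $1\cdot3\cdots(2n-1)$ over
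the generic coefficient ring $\Lambda$. The hard part of the theorem is
to span $BW_n$ by the right number of elements. We do this with a chain
of right ideals, in place of the usual two-sided ideals which count
through strings. The resulting induction needs only the coset
decomposition of the Hecke algebra and six products on three strings.
It yields an explicit monomial basis, and no further element of
$\Lambda$ has to be inverted.
\end{abstract}

\section{Introduction}

Brauer's centraliser algebra \cite{B} has a basis consisting of the
pairings of $2n$ points. After the discovery of Kauffman's link
polynomial it was deformed in two ways. Birman and Wenzl \cite{BW}, and
independently Murakami \cite{Mu}, wrote down generators and relations
for an algebra $BW_n$. Morton and Traczyk \cite{MT}, and Kauffman
\cite{K}, studied an algebra $MT_n$ of tangles subject to skein
relations. Morton and Wassermann, in work of 1989 which is recorded in
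\cite{M}, proved that the two algebras are isomorphic over a ring
$\Lambda$ from which one can still specialise to Brauer's algebra.

Once Kauffman's polynomial is available it is easy to find a basis for
$MT_n$. The difficulty is to show that the relations of $BW_n$ reduce
every word to a combination of equally few elements. In \cite{M} this is
done by filtering $BW_n$ by the number of through strings. The smallest
ideal needs a separate treatment, the others need an analysis of
generators acting on Lorenz braids, and both parts appeal to cases of
the isomorphism already established. Goodman and Hauschild \cite{GH}
give an account of this proof in their work on the affine algebras.
Wilcox and Yu \cite{WY} construct a spanning set by purely algebraic
calculations, in the more general cyclotomic setting. They also organise
it by through strings, with ordered products of chains of generators on
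either side of a Hecke algebra element, and so they have to reorder such
products. Cohen, Gijsbers and Wales \cite{CGW} treat the algebras of
type $D_n$ by a rewriting system for the Brauer monoid. There is a
simple inductive basis due to Poulain d'Andecy, Thiel and Wagner
\cite{PTW}, but it requires the skein parameter $z$ to be invertible,
and it is deduced from the theorem of Morton and Wassermann.

Here we prove that theorem by showing directly that $BW_n$ is spanned by
the products
$$u_n(i_n,j_n)\cdots u_2(i_2,j_2)\,u_1(i_1,j_1),\qquad
u_m(i,j)=g_i\cdots g_{j-1}\,e_j\cdots e_{m-1},$$
in which $1\le i_m\le j_m\le j_{m-1}+1$ and $j_0=0$. The idea is to sort
tangles by the first boundary point at which an arc is completed.
Algebraically this means using the right ideals $J_jBW_n$, where $J_j$
is the ideal generated by the $e_i$ in the subalgebra on the first $j$
strings. Each step of this chain is a quotient of $j$ copies of a module
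of the same kind on $n-1$ strings, and that is the whole induction. We
never reorder two of the factors $u_m(i,j)$, or check that the span of
our words is an ideal, and tangles play no part in the argument.

Several ingredients are borrowed. The treatment of $MT_n$ by descending
tangles and a determinant is that of \cite{MT,M}, and is proved again
here. Lemma \ref{hecke} is the standard decomposition of the Hecke
algebra, as in \cite{J}, and lemma \ref{absorb} goes back in substance
to \cite{BW}. Chains of the form $u_m(i,j)$ occur in \cite{WY}. The
diagram versions of our one-sided ideals were used by Boyd, Hepworth and
Patzt \cite{BHP} to study the homology of Brauer's algebra, and the
coding of pairings by the integers $(i_m,j_m)$ is a form of their
classical coding by labelled Dyck paths, see \cite{F}. What I believe to
be new is the induction in theorem \ref{span}. Together with the two
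lemmas before it, it replaces sections 5 and 6 of \cite{M} and the
preparations for them in section 4. Apart from Reidemeister's theorem,
the only result which we quote is the existence of Kauffman's link
polynomial, on which \cite{M} also depends.

In section 2 we define the algebras and find a spanning set for $MT_n$,
and in section 3 we show that this set is a basis. Section 4, which can
be read straight after section 2.1, contains the spanning theorem for
$BW_n$. In section 5 we draw our words as tangles and obtain the
isomorphism.

\section{The algebras}

\subsection{The Birman-Wenzl algebra}

All coefficients lie in the ring
$$\Lambda={\bf Z}[\lambda^{\pm1},z,\delta]/
\langle\lambda^{-1}-\lambda-z(\delta-1)\rangle .$$
The defining polynomial has degree one in $\delta$, with coprime
coefficients in the factorial ring ${\bf Z}[\lambda^{\pm1},z]$. Hence
$\Lambda$ is an integral domain, and it embeds in
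$\Lambda[z^{-1}]={\bf Z}[\lambda^{\pm1},z^{\pm1}]$. Putting $z=0$ and
$\lambda=1$ defines a homomorphism $\theta:\Lambda\to{\bf Z}[\delta]$.

\begin{Def}
The $\Lambda$-algebra $BW_n$ has generators $g_i$, their inverses
$g_i^{-1}$, and $e_i$, for $1\le i<n$. The relations are as follows,
where $|i-j|=1$.
\begin{itemize}
\item[(R1)] $g_i-g_i^{-1}=z(1-e_i)$.
\item[(R2)] $e_i^2=\delta e_i$.
\item[(R3)] $g_ig_jg_i=g_jg_ig_j$, and generators whose indices differ
by at least $2$ commute.
\item[(R4)] $e_ie_je_i=e_i$, \quad $g_ig_je_i=e_je_i$, \quad
$e_ig_jg_i=e_ie_j$.
\item[(R5)] $g_ie_i=e_ig_i=\lambda e_i$, \quad
$e_ig_je_i=\lambda^{-1}e_i$.
\end{itemize}
\end{Def}

This list is unchanged when words are read backwards, so there is an
antiautomorphism $\alpha$ of $BW_n$ which fixes each generator.

\begin{Rem}
The list printed in \cite{M} leaves unstated the commutation relations
involving $e_i$ and the last relation of (R4). Both are used there, the
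latter through $\alpha$, and both belong to the usual definition, as in
\cite{WY}. They follow from the others when $z$ is invertible, but over
$\Lambda$ they have to be included. Indeed, take $z=0$ and
$\lambda=\delta=1$, and send $g_i$ to the identity matrix and $e_i$ to
$\left(\begin{smallmatrix}1&i\\0&0\end{smallmatrix}\right)$. The printed
relations then hold, while $e_1e_3=e_3e_1$ and $e_1g_2g_1=e_1e_2$, which
are true for tangles, fail.
\end{Rem}

\subsection{The tangle algebra}

By an $(m,n)$-{\em tangle} we mean a diagram of arcs and closed curves
in a rectangle, with over- and undercrossings, whose arcs end at $m$
fixed points of the top edge and $n$ fixed points of the bottom edge.
The product $ST$ is formed by placing $S$ above $T$. {\em Regular
isotopy} is generated by isotopy of the rectangle relative to its
boundary and Reidemeister's moves II and III. Allowing move I as well
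gives {\em ambient isotopy}.

Let $G_i$ be the $(n,n)$-tangle with a single crossing, at which the
string from position $i$ at the top to position $i+1$ at the bottom
passes under the string from $i+1$ to $i$. Let $E_i$ be the tangle
without crossings in which positions $i$ and $i+1$ are joined by a cup
at the top and by a cap at the bottom. In both cases the remaining
strings are vertical.

\begin{Def}
The algebra $MT_n$ consists of the $\Lambda$-linear combinations of
$(n,n)$-tangles, modulo regular isotopy and the following relations.
\begin{itemize}
\item[(T1)] $T^+-T^-=z(T^0-T^\infty)$, for four tangles which agree
outside a small rectangle, and inside it are the $(2,2)$-tangles
$G_1$, $G_1^{-1}$, $1$ and $E_1$ respectively.
\item[(T2)] Inserting a curl of writhe $\pm1$ multiplies a tangle by
$\lambda^{\mp1}$.
\item[(T3)] Adding a circle which has no crossings multiplies a tangle
by $\delta$.
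\end{itemize}
\end{Def}

For the tangles $G_i$ and $E_i$ the relations (R3) and (R4) are regular
isotopies, while (R1), (R5) and (R2) are instances of (T1), (T2) and
(T3). We therefore have a homomorphism
$$\varphi:BW_n\to MT_n,\qquad \varphi(g_i)=G_i,\quad\varphi(e_i)=E_i .$$

\subsection{Connectors and descending tangles}

Number the end points of an $(n,n)$-tangle clockwise, so that
$1,\ldots,n$ run from left to right along the top and $n+1,\ldots,2n$
from right to left along the bottom. A {\em connector} is a partition of
$\{1,\ldots,2n\}$ into pairs. The set $C_n$ of connectors has
$1\cdot3\cdots(2n-1)$ elements, and the arcs of a tangle determine one
of them.

\begin{Def}
Order the components of a tangle, with the arcs first. Give each a
direction and a starting point, which for an arc is its initial end. The
tangle is {\em descending} for these choices if, when we run through the
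components in turn, our first passage through each crossing is along the
upper strand. A {\em descending family} consists of one tangle $T_c$ for
each $c\in C_n$, which has connector $c$, has no closed curves, and is
descending for some choices.
\end{Def}

Descending families exist, since we may draw the arcs of a connector and
then choose the crossings.

\begin{Proposition}\label{descend}
Let $\{T_c\}$ be a descending family and let $V$ be its span in $MT_n$.
If a tangle $T$ has connector $c$ and $r$ closed curves, then
$$T\in\lambda^a\delta^rT_c+zV$$
for some integer $a$. In particular $V=MT_n$.
\end{Proposition}

\begin{Proof}
We use induction on the number of crossings. Order and direct the arcs
of $T$ like those of $T_c$, and make any choices for the closed curves.
Switch crossings of $T$ to obtain a descending tangle $T'$. By (T1) each
switch adds $z$ times the difference of two tangles with fewer
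crossings, so $T-T'\in zV$.

Now lift the components of $T'$ into disjoint horizontal slabs, the
first being the highest, with height strictly decreasing along each
component. Use vertical segments to complete the closed curves, and to
join the ends of the arcs to their standard positions. Do the same for
$T_c$, using the same ranges of height for corresponding arcs. Linear
interpolation at each height is an isotopy from the arcs of $T'$ to
those of $T_c$. Each closed curve bounds a disc in its own slab, swept
out by the horizontal segments from its points to its vertical segment.
Thus $T'$ is ambient isotopic to $T_c$ together with $r$ separate
circles, and $T'=\lambda^a\delta^rT_c$ by (T2) and (T3).
\end{Proof}

\section{Kauffman's polynomial and a basis for the tangle algebra}

We quote the following theorem about links. The function $\cal D$ is the
Dubrovnik polynomial with curl variable $\lambda^{-1}$, rescaled to take
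the value $\delta$ on a circle.

\begin{Theorem}[Kauffman \cite{K}]
There is a regular isotopy invariant $\cal D$ of link diagrams, with
values in ${\bf Z}[\lambda^{\pm1},z^{\pm1}]$, which is $1$ on the empty
diagram and respects {\rm(T1)--(T3)}, where
$\delta=1+(\lambda^{-1}-\lambda)/z$.
\end{Theorem}

Let $K$ be a link diagram with $r$ components. The case $n=0$ of
proposition \ref{descend} gives
${\cal D}(K)\in\lambda^a\delta^r+z\Lambda$, so that
\begin{equation}\label{special}
{\cal D}(K)\in\Lambda\quad\mbox{and}\quad\theta({\cal D}(K))=\delta^r .
\end{equation}

\begin{Theorem}[Morton and Traczyk \cite{MT}]\label{tanglebasis}
Every descending family $\{T_c\}$ is a basis of $MT_n$ over $\Lambda$.
\end{Theorem}

\begin{Proof}
Only independence remains to be shown. For each $d\in C_n$ fix a diagram
of $n$ arcs outside the rectangle which join the end points according to
$d$. Attaching these arcs and applying $\cal D$ defines a linear map
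$f_d:MT_n\to\Lambda$.

Every component of the link obtained from $T_c$ contains an arc of
$T_c$. So there are at most $n$ components, and there are exactly $n$ if
and only if $c=d$. By (\ref{special}) the matrix with entries
$\theta(f_d(T_c))$ has $\delta^n$ on the diagonal and lower powers of
$\delta$ elsewhere. Its determinant is a monic polynomial in $\delta$,
and hence $\det(f_d(T_c))\ne0$. As $\Lambda$ is a domain, the $T_c$ are
independent.
\end{Proof}

\section{A spanning set for the Birman-Wenzl algebra}

In this section we work in $BW_n$, using nothing but (R1)--(R5).

\begin{Notation}
For $0\le m\le n$ let $W_m$ be the subalgebra generated by the
$g_i^{\pm1}$ and $e_i$ with $i<m$, and let $J_m$ be the two-sided ideal
{\em of $W_m$} generated by these $e_i$. Thus $W_n=BW_n$, while
$W_0=W_1=\Lambda\cdot1$ and $J_0=J_1=0$. A product of submodules means
the span of the products of their elements. For $1\le i\le j\le m$ put
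$$s(i,j)=g_ig_{i+1}\cdots g_{j-1},\qquad
u_m(i,j)=s(i,j)\,e_je_{j+1}\cdots e_{m-1},$$
where an empty product is $1$.
\end{Notation}

By (R1) the inverses are not needed to generate $W_m$. By (R3) the
algebra $W_{m-1}$ commutes with $g_k$ and $e_k$ for $k\ge m$. By the
first relation of (R4), any one of $e_1,\ldots,e_{m-1}$ generates the
ideal $J_m$.

\begin{Lemma}\label{hecke}
For $1\le m\le n$ we have
$\displaystyle W_m=J_m+\sum_{i=1}^m s(i,m)W_{m-1}$.
\end{Lemma}

\begin{Proof}
The right-hand side contains $s(m,m)=1$, so it suffices to show that it
is a left ideal of $W_m$. Let $k<m$. Multiplication by $e_k$ takes it
into $J_m$. For $g_k$ the relations (R3) and (R1) give, modulo $J_m$,
$$g_k\,s(i,m)\equiv
\begin{cases}
s(i,m)\,g_k&\mbox{if }k<i-1,\\
s(i-1,m)&\mbox{if }k=i-1,\\
s(i+1,m)+z\,s(i,m)&\mbox{if }k=i,\\
s(i,m)\,g_{k-1}&\mbox{if }k>i.
\end{cases}$$
In the first and last cases the final letter lies in $W_{m-1}$.
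\end{Proof}

\begin{Lemma}\label{absorb}
For $1\le m<n$ we have
$$e_mW_{m+1}=e_mW_m\quad\mbox{and}\quad J_{m+1}=W_me_mW_m .$$
\end{Lemma}

\begin{Proof}
Since $J_{m+1}=W_{m+1}e_mW_{m+1}$, the second equation follows from the
first and its image under $\alpha$. For the first it is enough to show
that $e_mW_mx\subset e_mW_m$ for $x=e_m$ and $x=g_m$. When $m=1$ this is
(R2) and (R5).

Let $m>1$. By induction $J_m=W_{m-1}e_{m-1}W_{m-1}$, so lemma
\ref{hecke} shows that $W_m$ is the sum of the modules
$W_{m-1}\,y\,W_{m-1}$ with $y=1$, $g_{m-1}$ or $e_{m-1}$. As $W_{m-1}$
commutes with $e_m$ and with $x$, we need only see that the six products
$e_myx$ lie in $e_mW_m$. They are given by the table
$$\begin{array}{c|ccc}
 &y=1&y=g_{m-1}&y=e_{m-1}\\ \hline
x=e_m&\delta e_m&\lambda^{-1}e_m&e_m\\
x=g_m&\lambda e_m&e_me_{m-1}&e_m(g_{m-1}+ze_{m-1}-z).
\end{array}$$
Five entries are defining relations. For the last, substitute
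$g_m=g_m^{-1}+z-ze_m$ and use $e_me_{m-1}g_m^{-1}=e_mg_{m-1}$ and
$e_me_{m-1}e_m=e_m$, from (R4).
\end{Proof}

\begin{Def}
The empty word is the only {\em standard word} of level $0$, and it has
height $0$. For $1\le j\le m$, the standard words of {\em level} $m$ and
{\em height} $j$ are the formal products
$$u_m(i,j)\,w,$$
where $1\le i\le j$ and $w$ is a standard word of level $m-1$ and height
at least $j-1$.
\end{Def}

The standard words of level $n$ are the products displayed in the
introduction. At level $2$ we have $e_1$, of height $1$, and $g_1$ and
$1$, of height $2$. At level $3$ the words of heights $1$, $2$ and $3$
are respectively
$$e_1e_2\cdot\{e_1,g_1,1\},\qquad
\{g_1e_2,e_2\}\cdot\{e_1,g_1,1\},\qquad
\{g_1g_2,g_2,1\}\cdot\{g_1,1\}.$$

\begin{Theorem}\label{span}
For $0\le h\le m\le n$ the module $W_m/J_hW_m$ is spanned over $\Lambda$
by the standard words of level $m$ and height at least $h$. In
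particular the standard words of level $n$ span $BW_n$.
\end{Theorem}

\begin{Proof}
We use induction on $m$, the case $m=0$ being trivial. Let $m\ge1$, and
consider the chain of right ideals
$$0=F_0=F_1\subset F_2\subset\cdots\subset F_m\subset F_{m+1}=W_m,$$
where $F_j=J_jW_m$ for $j\le m$. We claim that, for $1\le j\le m$,
\begin{equation}\label{step}
F_{j+1}\subset F_j+\sum_{i=1}^j u_m(i,j)\,W_{m-1}.
\end{equation}
For $j=m$ this is lemma \ref{hecke}. For $j<m$, lemma \ref{absorb} gives
$F_{j+1}=W_je_jW_m$. Expand $W_j$ by lemma \ref{hecke}, and move
$W_{j-1}$ past $e_j$, to get
$$F_{j+1}\subset F_j+\sum_{i=1}^j s(i,j)\,e_jW_m .$$
Now $e_j=(e_j\cdots e_{m-1})(e_{m-2}\cdots e_j)$ by (R4), so lemma
\ref{absorb} shows that
$$e_jW_m=e_j\cdots e_{m-1}W_m=e_j\cdots e_{m-1}W_{m-1}.$$
This proves (\ref{step}).

Next, $J_{j-1}$ commutes with $e_j,\ldots,e_{m-1}$, and
$s(i,j)J_{j-1}\subset J_j$ because $s(i,j)\in W_j$. Therefore
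\begin{equation}\label{kill}
u_m(i,j)\,J_{j-1}W_{m-1}\subset F_j .
\end{equation}

By induction $W_{m-1}$ is spanned, modulo $J_{j-1}W_{m-1}$, by the
standard words $w$ of level $m-1$ and height at least $j-1$. By
(\ref{step}) and (\ref{kill}), every element of $F_{j+1}$ is then
congruent modulo $F_j$ to a combination of the products $u_m(i,j)w$.
These are the standard words of level $m$ and height $j$. The theorem
follows on taking $j=m,m-1,\ldots,\max(h,1)$ in turn.
\end{Proof}

\section{The isomorphism between the two algebras}

It remains to identify the tangles which the standard words represent.
For a standard word $w$ of level $m$, let $T(w)$ be the $(m,m)$-tangle
obtained by replacing each $g_i$ by $G_i$ and each $e_i$ by $E_i$.

\begin{Proposition}\label{draw}
As $w$ runs through the standard words of level $m$, the tangles $T(w)$
form a descending family, in which each connector occurs exactly once.
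\end{Proposition}

\begin{Proof}
Call the larger point of each pair in a connector a {\em closing point}.
We prove the statement by induction on $m$, along with the fact that
for a word of height $j\ge1$ the first closing point is $j+1$. Both are
clear for $m\le1$.

Let $m>1$ and let $w$ be standard of level $m-1$. To draw $u_m(i,j)w$ we
add a vertical string on the right of $T(w)$, and place
$G_i\cdots G_{j-1}E_j\cdots E_{m-1}$ on top. The string from the point
$i$ passes under those from $i+1,\ldots,j$ and reaches position $j$.
\begin{itemize}
\item If $j=m$, it continues down the added string to the point $m+1$.
\item If $j<m$, it turns round the cup of $E_j$ and ends at the point
$j+1$. The strings from $j+2,\ldots,m$ then arrive at the points
$j,\ldots,m-2$ of $T(w)$, and the cap of $E_{m-1}$ leads the point $m-1$
of $T(w)$ down the added string to the point $m+1$.
\end{itemize}
In both cases there is one new arc, from $i$ to $j+1$, and the ends of
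$T(w)$ are prolonged, in order, to the other $2m-2$ points. At every new
crossing the new arc passes under an old one. So the tangle has no
closed curves, and is descending when the new arc is taken last.

The point $j+1$ is the first closing point of the new connector exactly
when none of the first $j-1$ points of $T(w)$ is a closing point. By
induction this says that $w$ has height at least $j-1$, that is, that
$u_m(i,j)w$ is standard. Conversely, any $c\in C_m$ determines its first
closing point $j+1\le m+1$, the partner $i\le j$ of this point, and the
connector in $C_{m-1}$ left when this pair is deleted. The last of these
determines $w$, by induction. Hence $c$ comes from exactly one standard
word.
\end{Proof}

\begin{Theorem}\label{main}
For every $n$ the map $\varphi:BW_n\to MT_n$ is an isomorphism of
$\Lambda$-algebras. The algebra $BW_n$ is free of rank
$1\cdot3\cdots(2n-1)$ over $\Lambda$. The standard words of level $n$
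form a basis, and so does the preimage of any descending family.
\end{Theorem}

\begin{Proof}
The standard words span $BW_n$, by theorem \ref{span}. By proposition
\ref{draw} and theorem \ref{tanglebasis}, $\varphi$ takes them
bijectively to a basis of $MT_n$ indexed by $C_n$. So they are
independent, and $\varphi$ is bijective. The last assertion now follows
from theorem \ref{tanglebasis}.
\end{Proof}

\begin{Rem}
Both algebras are defined by presentations, which are preserved by a
change of coefficients. The isomorphism and the basis therefore persist
over every commutative $\Lambda$-algebra. Under $\theta$, proposition
\ref{descend} says that a tangle with connector $c$ and $r$ closed
curves equals $\delta^rT_c$. This is Brauer's rule for multiplying
connectors, so $BW_n\otimes_\Lambda{\bf Z}[\delta]$ is Brauer's algebra.
\end{Rem}

We finish by recovering the description in \cite{M} of the filtration by
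through strings, which has not been needed above.

\begin{Corollary}
Let $n=r+2k$, with $k\ge1$ and $r\ge0$. Then $\varphi$ maps the
two-sided ideal generated by $e_1e_3\cdots e_{2k-1}$ isomorphically onto
the span of the products $AB$ of an $(n,r)$-tangle $A$ and an
$(r,n)$-tangle $B$.
\end{Corollary}

\begin{Proof}
This span is an ideal which contains $E_1E_3\cdots E_{2k-1}$. Given $A$
and $B$, use Reidemeister's move II to pull $k$ short pieces of $A$ over
the rest of $A$, until they form a row of cups to the left of its lower
end points. In the same way pull $k$ caps up from $B$. This exhibits
$AB$ as $A'E_1E_3\cdots E_{2k-1}B'$ for two $(n,n)$-tangles $A'$ and
$B'$. The span is thus the ideal generated by $E_1E_3\cdots E_{2k-1}$,
and theorem \ref{main} applies.
\end{Proof}

\end{document}
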